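\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ld}{\mathrm{Ldim}}
\newcommand{\Nout}{N_{\mathrm{out}}}
\newcommand{\Nin}{N_{\mathrm{in}}}
\newcommand{\kout}{k_{\mathrm{out}}}
\newcommand{\kin}{k_{\mathrm{in}}}
\newcommand{\hstar}{h^{\star}}
\newcommand{\Std}{\mathsf{Revealed}\text{-}\mathsf{Std}}
\newcommand{\Arb}{\mathsf{Revealed}\text{-}\mathsf{Arb}}
\newcommand{\Wtd}{\gamma\text{-}\mathsf{Weighted}}

\title{Why Does Hiding the Classifier Hurt\\ in Online Strategic Classification? A Short Proof}
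\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online strategic classification, agents alter their features along the edges of a graph in the hope of being labeled positive. Shao, Xie and Yang (2025) studied agents who cannot see the current classifier and respond to a $\gamma$-discounted average of past ones. They proved that this can multiply the decision-maker's mistakes by $(1-\gamma)^{-1}$, or, as $\gamma\to0$, by the maximum in-degree $\kin$. We give a short proof of their theorem, in which two elementary counting arguments replace a long case analysis. The proof gives somewhat more: a lower bound of $d\,((1-\gamma)^{-1}+\kin\kout)/120$ for every discount factor $\gamma$, every Littlestone dimension $d$, and all maximum degrees $2\le\kin\le\kout$. We also give a deterministic learner that matches this bound up to a factor $O(\log(\kin\kout))$. The two costs of hiding the classifier therefore add, whereas the earlier upper bound multiplied them.
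\end{abstract}

\section{Introduction}

A lender who screens applicants with a scoring rule must expect them to adjust whatever the rule measures. Strategic classification~\citep{hardt2016} studies learning in the face of such behavior. In its online form, a decision-maker deploys one classifier per round, and the arriving agent may move from its true feature vector to a neighboring one in a \emph{manipulation graph}. The decision-maker sees where the agent ends up, but not where it started.

An obvious defense is to keep the classifier secret. \citet{shao2025} showed that this can do harm when agents respond instead to an average of past classifiers, discounted by a factor $\gamma$. Their main theorem (Section~4.2 of their paper) consists of two lower bounds on the mistakes of deterministic learners, each for a suitable graph and a class $\cH$ of any given Littlestone dimension $d$:
\begin{enumerate}
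\item[(A)] $\Omega(\min\{d(1-\gamma)^{-1},|\cH|\})$ for every $\gamma\in(0,1)$, with maximum in- and out-degrees $\kin=\kout=2$;
\item[(B)] $\Omega(d\,\kin\kout)$ in the limit $\gamma\to0$, whenever $\kout\ge(1+\Omega(1))\kin$.
\end{enumerate}
With a public classifier, $\widetilde O(d\,\kout)$ mistakes suffice~\citep{cohen2024}. So secrecy can cost a factor of about $(1-\gamma)^{-1}$ or $\kin$.

The proofs have to work out where each agent goes under each possible history. The proof of (A) begins with ten cases, passes through two three-way alternatives involving discounted sums, and ends with five more cases. The proof of (B) is a case analysis of two consecutive classifiers. This suggests a question:
\begin{center}
\textbf{Can these mistakes be forced without tracing the agents' responses?}
\end{center}
Almost all of the tracing disappears once the graphs are chosen differently.

\paragraph{Our Contributions.}
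\begin{itemize}
\item For (B), we use a graph in which any two nodes have a common in-neighbor. Whatever the target is, a positive agent can then be sent to the node that looks best in the \emph{whole graph}. The adversary reports that node, contradicts the learner, and picks the target at the end. The discount factor plays no role, so (B) holds for every $\gamma$.
\item For (A), we use directed paths on three nodes. The adversary looks only at the current classifier, and one difference of two discounted sums counts the mistakes.
\item Independently of the lower bound, we replace the product $(1-\gamma)^{-1}\kin\kout$ in the upper bound of \citet{shao2025} by a sum. For $\kin\le\kout$, this closes the gap that they left open, up to a logarithmic factor.
\end{itemize}
The new proof of the main theorem consists of Lemmas~\ref{lem:grid} and~\ref{lem:paths} and the routine step in Appendix~\ref{app:lower}. The only outside results used in our proofs are two basic properties of the Littlestone dimension, stated in Section~\ref{sec:model}.

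\subsection{Related Work}
Manipulation graphs were introduced by \citet{zhang2021}. We draw on three lines of work.

\paragraph{(I) Mistake bounds with revealed classifiers.}
\citet{ahmadi2023}, \citet{cohen2024} and \citet{ahmadi2024} study deterministic learners, and \citet{hutton2026} study randomized ones. From the lower bounds in this literature we take the use of singleton hypotheses, the late choice of the target, and the passage from dimension $1$ to dimension $d$ by disjoint copies.

\paragraph{(II) Hidden classifiers.}
The model and the theorem are due to \citet{shao2025}, and theirs is the only earlier proof we know. We keep three of their ideas: hypotheses that each make one exception among many identical components, waiting until the agents' memory favors the wrong node, and sending agents with opposite labels to the same node. The graphs and their analyses are different. Our grid is a variant of the rook's graph, a familiar graph of diameter two.

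\paragraph{(III) Weighted votes over version spaces.}
Our learner uses the biased vote of \citet{ahmadi2023} and the splitting of experts of \citet{cohen2024}. Its candidate set $U$ comes from \citet{shao2025}, as does the observation, made there for finite classes, that decreasing classifiers keep agents with memory under control. Weights exponential in the Littlestone dimension appear in \citet{daniely2013}. We add a way to erase the agents' memory, so that this observation can be used repeatedly.

\section{Model}\label{sec:model}
We use the model of \citet{shao2025}. An \emph{instance} consists of a directed graph $G$ on a feature space $\cX$ and a class $\cH\subseteq\{0,1\}^{\cX}$, both known to the learner. In round $t$, the learner chooses any classifier $h_t\in\{0,1\}^{\cX}$. The adversary then presents an agent $(x_t,y_t)\in\cX\times\{0,1\}$, who moves to an out-neighbor $v_t$ of $x_t$. The learner sees $(v_t,y_t)$, and errs if $h_t(v_t)\ne y_t$.

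\paragraph{Manipulation Graph.}
Every node has a self-loop. We write $\Nout[x]$ and $\Nin[x]$ for the out- and in-neighborhoods of $x$, both of which contain $x$, and $\kout$ and $\kin$ for their maximum sizes. If $\kin=1$, no agent can move and $\kout=1$ as well.

\paragraph{Agent Behavior Models.}
Fix $\gamma\in[0,1)$, and write
\[
L=(1-\gamma)^{-1},\qquad K=\kin\kout .
\]
Define the \emph{scores} $g_t:\cX\to\mathbb R$ by $g_1=0$ and $g_{t+1}=\gamma g_t+h_t$. In the $\Wtd$ model, which is our default, $v_t$ maximizes $g_t$ over $\Nout[x_t]$, and the adversary breaks ties. For $t\ge2$, the function $g_t$ is a positive multiple of the discounted average of $h_1,\dots,h_{t-1}$, so the two give the same responses. The value $\gamma=0$ gives $g_t=h_{t-1}$, which is how \citet{shao2025} treat the limit $\gamma\to0$. By induction,
\begin{equation}\label{eq:slow}
0\le g_t(v)\le L,\qquad\text{and hence}\qquad |g_{t+1}(v)-g_t(v)|=|h_t(v)-g_t(v)/L|\le1 .
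\end{equation}

For comparison, an agent in the $\Arb$ model maximizes $h_t$ itself. The $\Std$ model is the same, except that an agent with no positively labeled out-neighbor stays in place.

\paragraph{Learner's Objective.}
Learners are deterministic and aim to make few mistakes on every \emph{realizable} sequence. This means that some target $\hstar\in\cH$ satisfies $y_t=\max_{v\in\Nout[x_t]}\hstar(v)$ for all $t$.

We will attack several copies of an instance in turn, and the learner can shape the scores in one copy while another is under attack. The following definition allows for this.

\begin{definition}[Forcing mistakes]\label{def:force}
An instance \emph{forces $M$ mistakes} if, for every learner and all initial scores $g_1\in[0,L]^{\cX}$, the adversary can cause at least $M$ mistakes with a finite realizable sequence.
\end{definition}

Note that \eqref{eq:slow} holds for all such initial scores. We use two facts from \citet{littlestone1988}. First, $\ld(\cH)$ is the optimal deterministic mistake bound in realizable online learning without manipulation. Second, if a nonempty class of finite dimension is split in two according to the label of one point, then at least one part is empty or has smaller dimension.

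\subsection{Summary of Results}
\begin{itemize}
\item For all $\gamma$, $d$ and $2\le\kin\le\kout$, there is an instance on which every learner can be made to err $\Omega(d(L+K))$ times (Theorem~\ref{thm:lower}). This contains both (A) and (B).
\item Every instance of dimension $d\ge1$ has a learner that makes $O(\min\{d(L+K)\log(4K),|\cH|\})$ mistakes (Theorem~\ref{thm:upper}).
\end{itemize}

\section{Arbitrary Scores with Arbitrary Tie-breaking}\label{sec:grid}
We start with the building block for (B), which does not depend on how the scores are formed.

Fix integers $k\ge1$ and $m\ge\max\{2k,4\}$. The \emph{grid instance} has node set $[k]\times[m]$, viewed as $k$ rows of length $m$. Call $(i,j)$ a \emph{hub} if $j\le k$. Apart from self-loops, the edges are as follows:
\begin{center}
each hub $(i,j)$ points to all nodes of rows $i$ and $j$, and receives an edge from $(i,j+k)$.
\end{center}
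The hypotheses are the singletons $\one_{\{u\}}$, one for each node $u$, so the Littlestone dimension is $1$. Out-degrees are at most $2m$. Every in-degree is $2k$, because $2k-1$ hubs point to each row and each node has exactly one in-neighbor that is not a hub. We need only two properties.
\begin{enumerate}
\item[(P1)] Any two nodes have a common in-neighbor. If they lie in rows $i$ and $j$, take the hub $(i,j)$.
\item[(P2)] Every node $v$ has an in-neighbor $v'$ with $|\Nout[v']|\le2$. Take $v'=(i,j+k)$ if $v$ is the hub $(i,j)$, and $v'=v$ otherwise.
\end{enumerate}

\begin{lemma}[Cost of the degrees]\label{lem:grid}
For every $\gamma\in[0,1)$, the grid instance forces $km/4$ mistakes.
\end{lemma}

Consider an agent observed at a node of globally maximal score. If its label is positive, it rules out no hypothesis, by (P1). If its label is negative, it rules out at most two, by (P2). So the adversary can afford to contradict the learner in every round. The proof is in Appendix~\ref{app:grid}. With $h_t$ in place of $g_t$, it also applies to the $\Arb$ model.

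In the $\Std$ model, the same instance costs at most $2m$ mistakes. The learner labels everything negative until its first mistake, which reveals an in-neighbor of the target node. It then tries the at most $2m$ remaining singletons in turn. Hiding the classifier therefore costs a factor of at least $k/8=\kin/16$.

\section{Best Response to the Discounted History}\label{sec:weighted}
We now bring in the agents' memory. The two subsections are independent of each other.

\subsection{Upper Bound}

\begin{theorem}[Upper bound for $\Wtd$ agents]\label{thm:upper}
For every $\gamma\in[0,1)$ and every instance with finite $K$ and finite Littlestone dimension $d$, some learner makes at most
\[
\min\bigl\{(\lceil L\rceil+8K)(1+d\log_2(4K)),\ 2|\cH|\bigr\}
\]
mistakes on every realizable sequence.
\end{theorem}

Since $L+K\le2LK$, this implies the bound $O(\min\{dLK\log K,|\cH|\})$ of \citet{shao2025}. Their learner waits for about $L$ mistakes before each update. The next lemma shows that no waiting is needed while the classifiers only decrease. Call the scores \emph{level} if any two of them differ by at most $1$.

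\begin{lemma}[Erasing the memory]\label{lem:level}
\leavevmode
\begin{enumerate}
\item[(i)] After $\lceil L\rceil$ consecutive rounds in which $h_t(v)=\one[g_t(v)<L/2]$ for all $v$, the scores are level.
\item[(ii)] Let $s<t$, let $g_s$ be level, and let $h_s\ge\dots\ge h_{t-1}=h_t$ pointwise. If $h_t(v_t)=0$, then $h_t$ vanishes on $\Nout[x_t]$.
\end{enumerate}
\end{lemma}

Give each nonempty $V\subseteq\cH$ the weight $w(V)=(4K)^{\ld(V)}$, and let $w(\emptyset)=0$. The weight of a list of classes is the sum of their weights. By the second fact about the Littlestone dimension, each nonempty $V$ has a predictor $p_V:\cX\to\{0,1\}$ such that, for every node $v$,
\begin{equation}\label{eq:drop}
V^v:=\{h\in V:h(v)\ne p_V(v)\}\qquad\text{satisfies}\qquad w(V^v)\le w(V)/(4K).
\end{equation}

\begin{algo}[Level, then shrink]\label{alg}
Start with the list $A$ whose only member is $\cH$, and repeat the following \emph{epoch}. Empty classes are always discarded.
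\begin{enumerate}
\item Level the scores using Lemma~\ref{lem:level}(i). Set $W=w(A)$, and let $B$ be an empty list.
\item In each following round, set $h_t(v)=1$ exactly when the classes $V\in A$ with $p_V(v)=1$ have total weight greater than $W/(4K)$. Call the round \emph{settled} if it is not the first round of this step and $h_t=h_{t-1}$.
\begin{enumerate}
\item After a false positive, remove from $A$ each $V$ with $p_V(v_t)=1$, and add $V^{v_t}$ to $B$.
\item After a false negative in a settled round, let $U$ be the union of those sets $\Nout[x]$, $x\in\Nin[v_t]$, on which $h_t$ vanishes. Remove from $A$ each $V$ whose predictor vanishes on $U$, and add $V^u$ to $B$ for every $u\in U$. Then move all of $B$ into $A$ and end the epoch.
\end{enumerate}
\end{enumerate}
\end{algo}

Each epoch costs $O(L+K)$ mistakes, and each completed epoch halves the weight. Lemma~\ref{lem:level} and Theorem~\ref{thm:upper} are proved in Appendices~\ref{app:level} and~\ref{app:upper}.

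\subsection{Lower Bound}

\begin{theorem}[Main theorem: lower bound for $\Wtd$ agents]\label{thm:lower}
Let $\gamma\in[0,1)$, and let $d\ge1$ and $2\le\kin\le\kout$ be integers. There is an instance with Littlestone dimension $d$, maximum in-degree $\kin$ and maximum out-degree $\kout$ that forces
\[
\frac{d}{120}\left(\frac1{1-\gamma}+\kin\kout\right)
\]
mistakes. If $\kout\le7$, this holds however the agents break ties.
\end{theorem}

The first term with $\kin=\kout=2$ gives (A), and the second term gives (B). If degrees are counted without self-loops, apply the theorem with both degrees increased by one.

The second term comes from the grid. For the first, fix $n\ge2$. The \emph{path instance} consists of $n$ disjoint directed paths, with self-loops, and $n$ hypotheses:
\[
a_i\longrightarrow b_i\longrightarrow c_i,\qquad f_i=\one_{\{c_i\}\cup\{b_j\,:\,j\ne i\}}\qquad(i\in[n]).
\]
Here $\kin=\kout=2$. The dimension is $1$, because a single mistake of the classifier $\one_{\{b_1,\dots,b_n\}}$ identifies the target. The true labels of the agents on path $i$ are as follows.
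\begin{center}
\begin{tabular}{l|ccc}
agent starts at & $a_i$ & $b_i$ & $c_i$\\ \hline
target $f_j$, $j\ne i$ & 1 & 1 & 0\\
target $f_i$ & 0 & 1 & 1
\end{tabular}
\end{center}

\begin{lemma}[Cost of the memory]\label{lem:paths}
The path instance forces $\min\{n-1,\,L/12\}$ mistakes, however the agents break ties.
\end{lemma}

Until it knows the target, a learner who wants to avoid mistakes must label $b_i$ positive and $c_i$ negative. The adversary waits until this has opened a gap of about $L$ between their scores, and then makes $f_i$ the target. For about $L/2$ rounds, the positive agent at $b_i$ will not move. To be safe, the learner must keep the negative agent at $a_i$ from joining it, so $a_i$ must score at least as high as $b_i$. But every correct round uses up one unit of the lead of $a_i$ over $b_i$, and only mistakes can restore it. Lemma~\ref{lem:paths} and Theorem~\ref{thm:lower} are proved in Appendices~\ref{app:paths} and~\ref{app:lower}.

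When the classifier is revealed, $\one_{\{b_1,\dots,b_n\}}$ can err only on the target's path, so one mistake suffices. For $n\ge L+1$, hiding the classifier therefore costs a factor of at least $L/12$.

\section{Discussion and Future Directions}
For $2\le\kin\le\kout$, the optimal worst-case mistake bound against $\Wtd$ agents lies between $\Omega(d(L+K))$ and $O(d(L+K)\log K)$. \citet{shao2025} asked for a construction that handles all combinations of $\kin$ and $\gamma$. Theorem~\ref{thm:lower} provides one, and Theorem~\ref{thm:upper} shows that the sum $L+K$ cannot be improved to the product $LK$.

We have not determined whether the logarithm is needed, nor the right dependence on $\kin$ when it is much larger than $\kout$. Both of our adversaries rely on knowing $h_t$, so randomized learners with hidden classifiers would need a different argument.

\appendix

\section{Omitted Proof from Section~\ref{sec:grid}}\label{app:grid}

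\begin{proof}[Proof of Lemma~\ref{lem:grid}]
Let $T=\lceil km/4\rceil$. Since $km\ge4$, we have $2T<km$. Simulate the learner for $T$ rounds. In round $t$, let $v_t$ maximize $g_t$ over the whole graph, and show the learner $(v_t,y_t)$ with $y_t=1-h_t(v_t)$. Every round is a mistake, so it remains to find realizable agents that produce these observations.

The sets $\Nout[v_t']$ given by (P2) cover at most $2T$ nodes. Choose a node $u$ outside all of them, and let the target be $\one_{\{u\}}$. If $y_t=0$, let $x_t=v_t'$. If $y_t=1$, let $x_t$ be a common in-neighbor of $u$ and $v_t$, given by (P1). Then $u\in\Nout[x_t]$ exactly when $y_t=1$, so the sequence is realizable. In both cases $v_t$ lies in $\Nout[x_t]$ and has maximal score, so it is a best response.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:weighted}}

\subsection{Proof of Lemma~\ref{lem:level}}\label{app:level}
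\begin{proof}
(i) Fix $v$ and let $e_t=g_t(v)-L/2$. Then $e_{t+1}=\gamma e_t+h_t(v)-\frac12$. By the choice of $h_t$,
\[
|e_{t+1}|=\bigl|\gamma|e_t|-\tfrac12\bigr|\le\max\bigl\{|e_t|-\tfrac12,\ \tfrac12\bigr\}.
\]
Initially $|e_t|\le L/2$, so after $\lceil L\rceil$ rounds every score is within $\frac12$ of $L/2$.

(ii) Let $h_t(u)=1$. Then $h_r(u)=1$ for $s\le r<t$, while $h_{t-1}(v_t)=0$. Hence
\[
g_t(u)-g_t(v_t)=\gamma^{t-s}\bigl(g_s(u)-g_s(v_t)\bigr)+\sum_{r=s}^{t-1}\gamma^{t-1-r}\bigl(1-h_r(v_t)\bigr)\ge-\gamma^{t-s}+1>0 .
\]
Since $v_t$ is a best response, $u\notin\Nout[x_t]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}
\begin{proof}
For the first bound, run Algorithm~\ref{alg}. During Step~2 the classifier can only decrease, and it changes only after a false positive. So Lemma~\ref{lem:level}(ii) applies in every settled round.

\emph{Mistakes in an epoch.} Each false positive in Step~2 removes weight greater than $W/(4K)$ from $A$. So there are at most $4K-1$ of them, and at most $4K$ unsettled rounds. Together with Step~1 and the final round, this gives at most $\lceil L\rceil+8K$ mistakes.

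\emph{Some class in $A$ or $B$ always contains $\hstar$.} Suppose that $V\ni\hstar$ is removed from $A$. In Step~2(a), $y_t=0$ gives $\hstar(v_t)=0$, so $\hstar\in V^{v_t}$. In Step~2(b), Lemma~\ref{lem:level}(ii) gives $\Nout[x_t]\subseteq U$. As $y_t=1$, some $u\in U$ has $\hstar(u)=1$, and then $\hstar\in V^u$.

\emph{Number of epochs.} Consider the end of an epoch, just before $B$ is moved into $A$. Since $|U|\le K$, each removed class has contributed at most $K$ classes to $B$, so $w(B)\le W/4$ by \eqref{eq:drop}. Each class still in $A$ predicts $1$ somewhere on $U$, where $h_t$ vanishes. Hence $w(A)\le|U|\,W/(4K)\le W/4$. The total weight starts at $(4K)^d$, at least halves in each completed epoch, and never falls below $1$. So at most $d\log_2(4K)$ epochs are completed, which proves the first bound.

For the second bound we use the conservative learner of \citet{shao2025}. It plays the pointwise maximum of the remaining hypotheses, and after a false positive it deletes those that are positive at $v_t$. This deletes at least one hypothesis and never $\hstar$, so there are fewer than $|\cH|$ false positives. The scores $g_1=0$ are level and $h_t\ge\hstar$. By Lemma~\ref{lem:level}(ii), a false negative can therefore occur only in round~$1$ or just after a false positive.
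\end{proof}

\subsection{Proof of Lemma~\ref{lem:paths}}\label{app:paths}
\begin{proof}
The agent $(c_1,1-h_1(c_1))$ is realizable and causes one mistake, so assume $L>12$. Choose an integer $\tau$ with $\gamma^\tau L\le1$.

\emph{Phase 1: waiting.} Start with $I=[n]$. In each round, apply the first rule that fits.
\begin{enumerate}
\item If $h_t(c_i)=1$ for some $i\in I$, present $(c_i,0)$ and delete this $i$ from $I$.
\item If $h_t(b_i)=0$ for some $i\in I$, present $(b_i,1)$.
\item Otherwise present $(b_1,1)$, and call the round \emph{quiet}.
\end{enumerate}
All these agents are consistent with every $f_i$ whose index remains in $I$. Rule~1 causes a mistake because the agent cannot move. Rule~2 causes one because $h_t(b_i)=h_t(c_i)=0$. If these two rules are used $n-1$ times in total, we stop and are done, as $I$ is still nonempty.

Otherwise we reach $\tau$ consecutive quiet rounds. At that point fix any $i\in I$, make $f_i$ the target, and write $a,b,c$ for $a_i,b_i,c_i$. The last $\tau$ classifiers were positive at $b$ and negative at $c$, so the current scores satisfy
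\begin{equation}\label{eq:start}
g(b)\ge(1-\gamma^\tau)L\ge L-1,\qquad g(c)\le\gamma^\tau L\le1,\qquad g(a)\le L .
\end{equation}

\emph{Phase 2: counting.} For $R=\lceil L/2\rceil-1$ further rounds, present $(b,1)$ if $h_t(b)=0$, and $(a,0)$ otherwise. Both agents are consistent with $f_i$. By \eqref{eq:slow} and \eqref{eq:start}, in each of these rounds
\[
g_t(b)-g_t(c)\ge L-2-2(R-1)>0,
\]
so an agent at $b$ stays there. The learner is therefore correct only if $h_t(b)=1$, $h_t(a)=0$, and the agent at $a$ stays at $a$. In terms of $D_t=g_t(a)-g_t(b)$, every correct round has
\[
D_t\ge0\qquad\text{and}\qquad D_{t+1}=\gamma D_t-1\le D_t-1 .
\]
By \eqref{eq:start}, $D_t\le1$ when the phase begins. By \eqref{eq:slow}, a round with a mistake raises it by at most $2$. Suppose that the phase has $M$ mistakes and $C$ correct rounds. If $C\ge1$, then in the last correct round $0\le D_t\le1+2M-(C-1)$. So $C\le2M+2$ in any case, and
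\[
L/2-1\le R=M+C\le3M+2 .
\]
Thus $M\ge L/6-1\ge L/12$. The adversary never chose how a tie was broken.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
\begin{proof}
\emph{Dimension one.} The path instance with $n=\lceil L\rceil+1$ forces $L/12$ mistakes, and hence at least one. If $\kout\le7$, it therefore also forces $K/108$ mistakes, however ties are broken. If $\kout\ge8$, consider also the grid with
\[
m=\lfloor\kout/2\rfloor\ge\kout/3,\qquad k=\lfloor\min\{\kin,m\}/2\rfloor\ge\kin/9 .
\]
Its in- and out-degrees are at most $\kin$ and $\kout$, and it forces $km/4\ge K/108$ mistakes. In either case, some instance of dimension $1$ within the degree bounds forces $\max\{L/12,K/108\}\ge(L+K)/120$ mistakes.

\emph{Dimension $d$.} Take $d$ disjoint copies of this instance, and let a hypothesis consist of one hypothesis for each copy. The dimension is at least $d$, because one can shatter a set with one node in each copy. It is at most $d$, because without manipulation one can run a one-mistake learner on each copy.

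Attack the copies one after another. When the attack on a copy begins, its scores lie in $[0,L]$, and the learner, given the past, acts on it as a deterministic learner. By Definition~\ref{def:force}, each attack causes at least $(L+K)/120$ mistakes. The $d$ targets together realize the whole sequence.

Finally, add two separate components: an inward star with $\kin-1$ leaves and an outward star with $\kout-1$ leaves, with self-loops. Let every hypothesis vanish on them. This makes the maximum degrees exactly $\kin$ and $\kout$, and affects neither the dimension nor the attack.
\end{proof}

\end{document}
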